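\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\def\bP{\mathbb P}\def\bZ{\mathbb Z}\def\bQ{\mathbb Q}
\def\bA{\mathbb A}\def\bG{\mathbb G}
\def\cS{\mathcal S}\def\cB{\mathcal B}\def\cO{\mathcal O}\def\cZ{\mathcal Z}
\def\oY{\overline Y}\def\oM{\overline M}\def\ocM{\overline{\mathcal M}}
\def\tA{\tilde A}\def\tN{\tilde N}\def\eps{\varepsilon}
\def\sts{\operatorname{ss}}
\DeclareMathOperator{\ch}{char}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}\DeclareMathOperator{\ini}{in}

\newtheoremstyle{mystyle}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{mystyle}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
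\newtheoremstyle{myreview}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{myreview}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Review}[Theorem]{}
\numberwithin{equation}{Theorem}

\begin{document}
\title[Stable del Pezzo surfaces via conic bundles]
{Conic bundles, cross-ratios, and\\ stable pair moduli of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hacking, Keel, and Tevelev that the
moduli space of marked cubic surfaces has a normal crossing compactification by
stable pairs.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Fix an algebraically closed field $k$ and $n\in\{4,5,6\}$. Write $Y=Y^n$ for the
moduli space of smooth marked del Pezzo surfaces $S$ of degree $9-n$, that is, of
$n$ ordered points of $\bP^2$ in general position. We call the $(-1)$-curves of $S$
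\emph{lines} and denote their sum by $B$. The divisor $K_S+B$ is a positive multiple
of $-K_S$ (this is why we take $n\ge4$). So $(S,B)$ is a stable pair over the dense
open set $Y_\times\subset Y$ where $B$ has normal crossings. In characteristic $0$,
let $\ocM$ be the Koll\'ar--Shepherd-Barron--Alexeev stack of stable pairs, with
coarse space $\oM$. Our purpose is a new proof of the following result.

\begin{Theorem}[{Hacking--Keel--Tevelev \cite[1.1]{HKT}}]\label{main}
If $n=6$, suppose $\ch k\ne2$. Then $Y^n$ is a dense open subset of a smooth
projective variety $\oY^n_{\sts}$, and its complement is a simple normal crossing
divisor. The universal pair over $Y^n_\times$ extends to a family of stable pairs
$p\colon(\cS,\cB)\to\oY^n_{\sts}$ whose fibres have stable toric singularities. In
characteristic $0$ the induced map $\oY^n_{\sts}\to\oM$ is a closed embedding.
\end{Theorem}

(The conventions are those of \cite{HKT}. A stable pair is connected, projective and
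semi log canonical, with $\omega_S(B)$ ample. In a family, $\cS$ and the labelled
components $\cB_i$ of $\cB$ are flat. Nothing more is required when $\omega_S(B)$ is
invertible, as it will be here. Stable toric singularities are those of a stable
toric variety \cite{A} with its toric boundary.)

We treat the base and the family separately. The only link between them is the
following set of functions.

\begin{Definition}[{\cite[1.4]{HKT}}]
A \emph{cross-ratio} is a rational function on $Y$ obtained by choosing a line $L$
and four lines meeting it, and taking the cross-ratio of the four points on $L$. It
has \emph{type I} if the four lines are pairwise disjoint.
\end{Definition}

\begin{Theorem}\label{base}
Let $n=5$, or $n=6$ and $\ch k\ne2$. The cross-ratios embed $Y^n$ in a product of
$\bP^1$'s. The closure $\oY^n_{\sts}$ of the image is smooth, with simple normal
crossing boundary.
\end{Theorem}

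In \cite{HKT} this description of the base is deduced from the existence of the
family. We go the other way, using the next criterion, which holds in every
characteristic.

\begin{Theorem}\label{extension}
Let $n=5$ or $6$, and let $\oY$ be a smooth variety containing $Y_\times$ as a dense
open subset. Suppose every cross-ratio extends to a morphism $\oY\to\bP^1$. Then the
universal pair extends to a family of stable pairs $(\cS,\cB)\to\oY$ whose fibres
have stable toric singularities. Each $\cB_i$ is a family of nodal curves of genus
$0$, and the nonempty intersections $\cB_i\cap\cB_j$, $j\ne i$, are disjoint sections
through its smooth locus.
\end{Theorem}

The proof in \cite{HKT} obtains the family of cubic surfaces from the log canonical
compactification of $Y^7$. It passes through level covers of a blowup of $\oM_3$, the
tropical fans attached to $E_6$ and $E_7$, a study of the map between the two
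compactifications on each type of boundary divisor, a flattening, and a blowup of the
Eckardt points. We use none of these steps, and no result of \cite{HKT}. Accordingly
we do not recover the further theorems of that paper, such as those on $Y^7$.

We know of no other proof of Theorem~\ref{main}. Schock's description of the fibres
\cite{S} starts from the construction in \cite{HKT}. The papers \cite{GKS,FSW} treat
the different problem in which the lines have weight $\frac19+\eps$.

\begin{Review}\textsc{Outline of the proof.}
In \S\ref{naruki} we cover Naruki's compactification of $Y^6$ by five open subsets of
a toric variety, one for each tritangent through a given line. In these charts the
cross-ratios on that line are explicit, and Theorem~\ref{base} follows in
\S\ref{blowup}.

We define $\cS$ in one step, by closing up the image of the smooth family under the
forms $\dlog f\wedge\dlog g$, where $f$ and $g$ define conic bundles, and normalizing.
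By an elementary identity, $\cS$ is locally a variety with an action of $\bG_m^2$
over the base (\S\ref{charts}). Such a variety is a flat family of stable toric
varieties once each vertical divisor lies over a divisor of the base and has
multiplicity one (\S\ref{family}). We check this in \S\ref{vertical} by choosing a
suitable contraction of $S$ to the del Pezzo surface of degree~$6$.
\end{Review}

\begin{Review}\textsc{Attributions.}
The $D_4$ torus and its toric variety are due to Cayley and Naruki \cite{N}, and the
period description to Looijenga \cite{L}. Over $\mathbb C$, smoothness of the space
$N$ of \S\ref{naruki} is Naruki's theorem. We include a proof valid for $\ch k\ne2$.
The blowup in \S\ref{blowup}, and the use of cross-ratios to embed the base in $\oM$,
are ideas of \cite{HKT}. For hyperplane arrangements, the embedding of stable limits
by logarithmic forms appears in \cite{K,HKT06}. Such forms on a fixed smooth cubic
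are studied in \cite{ST,HPP}. Theorem~\ref{extension} is analogous to the description
of tropical planes \cite{HJJS} and tropical del Pezzo surfaces \cite{RSS} by their
boundary trees. Our description of a normal graded ring by its invariant divisors is
standard \cite{KKMS,AH}. For classical facts on lines and conic bundles see
\cite[Ch.~8, 9]{D}.
\end{Review}

\tableofcontents

\section{Weyl Chambers of $D_4$ and the Naruki Space $N$}\label{naruki}

A rational function is called \emph{regular} if it defines a morphism to $\bP^1$. If
$c$ is a cross-ratio of type I, then $c$ and $1-c$ are units on $Y$.

\begin{Lemma}\label{auto}
Let $D$ be a simple normal crossing divisor on a smooth variety $V$. If $c$ and $1-c$
are units on $V\setminus D$, then $c$ is regular on $V$.
\end{Lemma}

\begin{proof}
In a local ring of $V$ write $c=a/b$ with $a,b$ coprime. Up to units, $a$, $b$, $b-a$
are pairwise coprime monomials in the equations $t_i$ of the components of $D$. If
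$t_1\mid a$ and $t_2\mid b$, then the prime ideal $(t_1,t_2)$ contains a monomial in
the other $t_i$, which is absurd. So $a$ or $b$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{base} for $n=5$]
The conic through the five points identifies $Y^5$ with $M_{0,5}$. All cross-ratios
have type I, so they are regular on $\oM_{0,5}$. Those on the conic give the usual
closed embedding $\oM_{0,5}\subset(\bP^1)^5$.
\end{proof}

Until the end of \S\ref{blowup} we take $n=6$ and $\ch k\neq2$.

\begin{Review}\label{marks}\textsc{Ten points on a line.}
The lines meeting a line $L$ form five pairs $M_{\pm1},\dots,M_{\pm5}$, the singular
fibres of the conic bundle $|-K_S-L|$. They cut out five fibres of the induced double
cover $\pi\colon L\to\bP^1$. Given a coordinate $z$ on $L$, put $z_i=z(L\cap M_i)$ and
$$[p,q;r,s]=\frac{(z_p-z_r)(z_q-z_s)}{(z_p-z_s)(z_q-z_r)}.$$
Only the two points of a pair can collide over $Y$. So any four labels can be ordered
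to make $[p,q;r,s]$ a unit on $Y$: place each pair among them in the first two or the
last two positions. The other orderings give M\"obius transforms of this unit.
\end{Review}

\begin{Review}\label{torus}\textsc{The torus of a tritangent.}
Consider a tritangent $T=L+M_5+M_{-5}$. The roots in $\Pic S$ orthogonal to its three
lines form a system $D_4$. Let $\Lambda$ be their span, with the sign of the form
reversed. The classes $e_i=\frac12(M_i-M_{-i})=-e_{-i}$, $1\le i\le4$, are
orthonormal, and the roots are $e_i-e_j=M_i-M_j$ for $|i|,|j|\le4$, $j\ne\pm i$.
The $24$ unit vectors of $\Lambda^\vee$ fall into three orthonormal frames. These are
the frames $\{\pm e_i\}$ obtained from the three choices of $L\subset T$, since
vectors obtained from different lines have product $\pm\frac12$.

Let $Y_T\subset Y$ be the open set where the lines of $T$ are not concurrent. An
orientation of the triangle $T$ identifies $\Pic^0T$ with $\bG_m$. So each
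$\alpha\in\Lambda$ gives a unit $\chi^\alpha=\cO(\alpha)|_T$ on $Y_T$. If $z_5=0$ and
$z_{-5}=\infty$, then for the appropriate orientation
$$\chi^{e_i-e_j}=z_i/z_j=[i,j;5,-5].$$
\end{Review}

\begin{Lemma}
The map $\chi$ identifies $Y_T$ with the complement in $\Hom(\Lambda,\bG_m)$ of the
hypertori $\chi^\alpha=1$, $\alpha\in D_4$.
\end{Lemma}

\begin{proof}
Blow down so that $L$ is the conic through $p_1,\dots,p_5$. Giving a point $p_6$ off
the conic is the same as giving an involution $\iota$ of the conic, and the five
pairs are $\{p_i,\iota p_i\}$. General position means that $p_i\ne p_j,\iota p_j$ for
$i\ne j$. Over $Y_T$ we put $p_5,\iota p_5$ at $0,\infty$, so $\iota(z)=c/z$. It
remains to give $z_{\pm1},\dots,z_{\pm4}\in\bG_m$, up to a common factor, with
$z_iz_{-i}$ independent of $i$ and $z_i\ne z_j$ for $j\ne\pm i$.
\end{proof}

\begin{Review}\label{VT}\textsc{The chart $V_T$.}
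Let $X_T\supset\Hom(\Lambda,\bG_m)$ be the toric variety of the fan of Weyl chambers.
Each chamber gives an open $\bA^4$ with the simple roots as coordinates, and the $24$
roots give a closed embedding $X_T\subset(\bP^1)^{24}$. Let $V_T\subset X_T$ be the
open set where any two roots with $\chi^\alpha=1$ are orthogonal or proportional.
Equivalently:
\begin{equation}\label{good}
\text{there are no $i,j,l$ from three different pairs with }z_i/z_j=z_i/z_l=1.
\end{equation}
The chart $V_T$ does not depend on the choice of $L\subset T$. Its boundary
$V_T\setminus Y_T$ consists of toric divisors and hypertori, and has simple normal
crossings. Indeed, the roots with $\chi^\alpha(y)=1$ involve only coordinates that are
nonzero at $y$. Taken up to sign they have Gram matrix $2\cdot\mathrm{Id}$, so their
logarithmic differentials are independent over $k$.
\end{Review}

\begin{Lemma}\label{cover}
Fix a line $L$. Every valuation of $k(Y)/k$ has a centre on $V_T$ for some tritangent
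$T\supset L$.
\end{Lemma}

\begin{proof}
Extend the valuation to the algebraic closure. Let $u_1,\dots,u_5\in\bP^1$ be the
images of the five pairs under $\pi$. Choose a coordinate in which no three $u_i$ have
the same reduction; a suitable component of the stable limit provides one. There are
then at least three distinct reductions. So one of them, say that of $u_5$, differs
from the reductions of both branch points of $\pi$. Move $u_5$ to $\infty$ by an
integral change of coordinate. The branch points are now integral, so after an
integral translation $\pi(z)=z+c/z$ with $c$ integral.

Suppose that $z_i/z_j$ and $z_i/z_l$ reduce to $1$, with $i,j,l$ from different
pairs. At most one of the three images reduces to $\infty$, so we may assume that
$\pi(z_i)$ is integral. Then $z_i$ and $c/z_i$ are integral, being the roots of
$z^2-\pi(z_i)z+c$. Hence $\pi(z_i)$, $\pi(z_j)$, $\pi(z_l)$ have the same reduction, a
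contradiction.
\end{proof}

Let $N$ be the normalization of the closure of the image of $Y$ under the product of
all cross-ratios of type I. It is projective.

\begin{Proposition}\label{N}
The varieties $Y$ and $V_T$ are open in $N$, and $Y\cap V_T=Y_T$. For each line $L$
the five charts $V_T$ with $T\supset L$ cover $N$. In particular $N$ is smooth, with
simple normal crossing boundary.
\end{Proposition}

\begin{proof}
The cross-ratios of type I are regular on $V_T$ by Lemma~\ref{auto}. We claim that
their finite values at any scheme point $y\in V_T$ generate its residue field. That
field is generated by the values of the ratios $z_j/z_i$, $j\ne\pm i$, which are units
at $y$. Fix such a ratio, with value different from $1$, and scale so that $z_i=1$.
Let $\pm l,\pm m$ be the other labels of absolute value at most $4$. If
$z_l(y)\notin\{1,z_j(y)\}$, then
$$z_j=[i,j;l,5]\,/\,[i,j;l,-5]$$
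is a quotient of cross-ratios of type I whose denominator is a unit at $y$. The same
applies to $-l$ and $\pm m$. In the remaining case \eqref{good} forces
$z_{\pm l}(y)=1$ and $z_{\pm m}(y)=z_j(y)$, up to exchanging $l$ and $m$. Then
$z_lz_{-l}=z_mz_{-m}$ gives $z_j(y)=-1$. This proves the claim.

So $V_T\to N$ is birational and quasi-finite, hence an open immersion by Zariski's
main theorem. Since $\pi$ has only two branch points, the $Y_T$ cover $Y$, and
$Y\to N$ is an open immersion too. At a point of $Y\setminus Y_T$ all $[i,j;5,-5]$
equal $1$, so this point is not in $V_T$. The covering statement follows from
Lemma~\ref{cover}.
\end{proof}

\section{$\oY^6_{\sts}$ is Smooth with Normal Crossing Boundary}\label{blowup}

\begin{Review}\label{splits}\textsc{Splits.}
Fix $L\subset T$ and $y\in V_T$. After relabelling, $y$ lies in the chart of the
chamber $a_1\ge a_2\ge a_3\ge|a_4|$, where $a_i$ are the coordinates in the basis
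$e_i$. To each boundary divisor $D\ni y$ we attach a set $I$ of labels. Toric divisors
are listed by their rays.
$$
\begin{array}{c|c|c|c|c}
D&(1,0,0,0)&(1,1,0,0)&\frac12(1,1,1,\eps),\ \eps=\pm1&z_i/z_j=1\\[2pt]\hline
I&\{5,1\}&\{5,1,2\}&\{5,1,2,3,4\eps\}&\{i,j\}
\end{array}
$$
The \emph{splits} of $D$ are the partitions $I\,|\,I^c$ and $-I\,|\,(-I)^c$ of the ten
labels. They coincide when $|I|=5$, and are then counted once. They correspond to the
nodes of the stable limit of $(L;z_{\pm1},\dots,z_{\pm5})$ along $D$, so they depend
only on $L$ and $D$. The formula in \ref{marks} gives
\begin{equation}\label{order}
\ord_D[p,q;r,s]=\#\{\text{splits inducing }pr|qs\}-\#\{\text{splits inducing }ps|qr\}.
\end{equation}
Call $D$ \emph{short} if $|I|\ne3$.
\end{Review}

\begin{Lemma}
Whether $D$ is short does not depend on $L$.
\end{Lemma}

\begin{proof}
Suppose $D$ is short for $L$. If $[i,j;m,-m]=1$ along $D$, then a split separates
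$\{i,j\}$ from $\{m,-m\}$, which forces $\{i,j\}=\pm I$. So \eqref{good} holds
generically on $D$ for every $T\supset L$, and $D$ meets $V_T$. In $V_T$ a divisor
fails to be short exactly when it is toric with ray spanned by a root. This condition
is the same for all three lines of $T$. Thus $D$ is short for every line meeting $L$,
and we conclude because $B$ is connected.
\end{proof}

\begin{Proposition}\label{indet}
Let $y\in N$, and let $c$ be a cross-ratio which is a unit on $Y$. Either $c$ is
regular at $y$, or $c$ is a unit times $(t/t')^e$, where $e\in\{1,2\}$ and $t,t'$ are
local equations of two short divisors through $y$. Every pair of short divisors
through $y$ arises in this way with $e=1$.
\end{Proposition}

\begin{proof}
Say $c$ is a cross-ratio on $L$, and choose $T\supset L$ with $y\in V_T$. If $c$ is
not regular at $y$, it has a zero $D$ and a pole $D'$ through $y$. By \eqref{order} a
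split of $D$ \emph{crosses} a split of $D'$, meaning that each side of one meets each
side of the other. If the hypertorus $z_i/z_j=1$ contains $y$, then $z_i/z_j$ is a
unit at $y$, so no split of a toric divisor through $y$ separates $i$ from $j$.
Hypertori through $y$ have orthogonal roots. The table therefore leaves two kinds of
crossing pairs:
\begin{enumerate}
\item[(a)] the two toric divisors $\frac12(1,1,1,\pm1)$;
\item[(b)] two hypertori with sets $\{i,j\}$ and $\{i,-j\}$.
\end{enumerate}
No divisor belongs to two such pairs, so $c$ has no other zero or pole through $y$.
By \eqref{order} the zero and the pole are both simple, except that both are double
in case (b) when the labels of $c$ are $\pm i,\pm j$. This proves the first assertion.

Given this, for the second it suffices to find a cross-ratio, invertible on $Y$, with
orders $1$ and $-1$ along two short divisors $D,D'$ that meet. We may use any chart
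$V_T$ in which they meet, and any of the three frames of \ref{torus}.

Suppose both are toric. The three unit rays of a chamber lie in different frames, so
one choice of $L$ puts us in case (a). Take $[4,-4;5,-5]$ or its inverse. Suppose both
are hypertori, with roots $\alpha\perp\beta$. The frame containing
$\frac12(\alpha\pm\beta)$ puts us in case (b). Take $[i,-i;j,5]$ or its inverse.

Finally suppose only $D$ is toric. We may assume its ray is $e_1$ and that $D'$ is
$z_2/z_3=1$. At the generic point of $D\cap D'$ the ten points of $L$ occupy six
distinct positions, namely $z_{\pm4}$ and the four double points $\pm\{5,1\}$,
$\pm\{2,3\}$. So this point lies in the open torus of $V_{T'}$, where
$T'=L+M_4+M_{-4}$. There both divisors are hypertori.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{base} for $n=6$]
Let $\tN\subset N\times\prod\bP^1$ be the closure of the graph of all cross-ratios. It
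contains $Y$ as an open subset. Near a closed point of $N$ choose \'etale coordinates
$t_1,\dots,t_4$ that include equations for the boundary divisors, the short ones being
$t_1,\dots,t_r$. By Proposition~\ref{indet}, $\tN$ is locally the closure of the graph
of the ratios $t_i/t_j$, $i,j\le r$. Over $\bA^4$ this closure is covered by the
affine space with coordinates
$$t_1,\ t_2/t_1,\ \dots,\ t_r/t_{r-1},\ t_{r+1},\ \dots,\ t_4$$
and its translates under $S_r$. So $\tN$ is smooth with simple normal crossing
boundary.

It remains to show that $\tN\to\prod\bP^1$ is a closed embedding. The $24$ functions
$\chi^\alpha$ of a tritangent $T$ are cross-ratios, so \eqref{good} defines an open
set $U_T\subset\prod\bP^1$. The preimages in $\tN$ of $U_T$ and of $V_T$ coincide,
hence the $U_T$ cover the image of $\tN$. This common preimage is closed in
$V_T\times U_T$, and its map to $V_T\subset(\bP^1)^{24}$ is given by $24$ of the
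coordinates of $U_T$. So it embeds in $U_T$, with closed image by properness.
\end{proof}

\section{Logarithmic Forms and Hexagon Charts}\label{charts}

From now on $n=5$ or $6$, the characteristic is arbitrary, and $\oY$ is as in
Theorem~\ref{extension}. Let $K=k(Y)$, and let $(S,B)$ be the generic fibre of the
universal pair. All its lines are defined over $K$.

\begin{Review}\label{pencils}\textsc{Pencils.}
A \emph{pencil} is a conic bundle $S\to\bP^1$. It has $n-1$ singular fibres. A
\emph{coordinate} of a pencil is a coordinate on $\bP^1$ whose zero and pole are at
singular fibres. Two pencils are \emph{transverse} if their fibres have intersection
number $1$. Coordinates $f,g$ of transverse pencils exhibit $S$ as the blowup of
$\bP^1\times\bP^1$ at $n-1$ points $(a_i,b_i)$, no two on a ruling. The lines are the
exceptional curves, the rulings $f=a_i$ and $g=b_i$, the $(1,1)$-curves through three
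of the points, and for $n=6$ the curves of bidegree $(2,1)$ and $(1,2)$ through all
five. The $(1,1)$-curves through two of the points form a pencil transverse to both
$f$ and $g$.
\end{Review}

\begin{Definition}
Let $\Phi$ be the finite set of $2$-forms $\dlog f\wedge\dlog g$ on $S/K$, where $f,g$
are coordinates of transverse pencils. It defines a rational map from $S$ to
$\bP^{|\Phi|-1}_K$. Let $\cS_0\subset\oY\times\bP^{|\Phi|-1}$ be the closure of the
image, and let $p\colon\cS\to\oY$ be its normalization. The pullback $\cO_\cS(1)$ is
$p$-ample.
\end{Definition}

\begin{Lemma}\label{interior}
Over $Y_\times$, $\cS$ is the universal family.
\end{Lemma}

\begin{proof}
The forms in $\Phi$ are sections of the relative log canonical bundle of the universal
pair, which is relatively ample. The ratios of these forms include $f/(f-a_i)$ and
$g/(g-b_i)$, so they define a birational map. It suffices to show that they have no
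common zero, for then the map is finite.

A point $s$ of a fibre lies on at most two lines. The Weyl group is transitive on
ordered pairs of incident lines, so we may assume that the lines through $s$ are among
$f=a_1$ and $g=b_2$. Then $(f,g)$ is a local isomorphism at $s$. If $a_1=b_2=0$, the
form $\dlog f\wedge\dlog g$ generates the log canonical bundle there.
\end{proof}

We let $\cB_i\subset\cS$ be the closures of the lines of $S$, and $\cB=\sum\cB_i$.

\begin{Review}\label{hexagons}\textsc{Hexagons.}
In \ref{pencils}, choose two of the points and put them at $(0,0)$ and
$(\infty,\infty)$. Their blowup is the toric del Pezzo surface $\Sigma$ of degree $6$,
and $S\to\Sigma$ is the blowup of points $P_1,\dots,P_{n-3}$ of the torus. We call
this contraction a \emph{hexagon}. Its \emph{form} is $\omega=\dlog f\wedge\dlog g$,
and its \emph{pencils} are $f$, $g$, $f/g$. The three pencils play symmetric roles.
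We write $M\simeq\bZ^2$ for the character lattice and $x^m$ for the characters.

The surface $\Sigma$ has three toric contractions to $\bP^1\times\bP^1$ and two to
$\bP^2$, which we call its \emph{quadrics} and \emph{planes}. A line of $S$ is
\emph{inner} if its image in $\Sigma$ is a curve meeting the torus. The inner lines
are:
\begin{enumerate}
\item the lines of either plane that join two blown-up points, other than the sides
of the coordinate triangle ($8$ for $n=5$, and $15$ for $n=6$);
\item for $n=6$, the $(1,1)$-curve through $P_1,P_2,P_3$ in each of the three quadrics.
\end{enumerate}
Thus every inner line is a ruling or a $(1,1)$-curve in one of the quadrics. Below,
$h\in K[M]$ runs over equations of the inner lines, and $\tau$ runs over the
\emph{terms} $cx^m$ of $h$. Note that $S\setminus B$ is the complement in the torus of
the curves $h=0$.
\end{Review}

\begin{Lemma}\label{hexcover}
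At each point of $\cS_0$ the form of some hexagon does not vanish.
\end{Lemma}

\begin{proof}
Choose $\varphi=\dlog f\wedge\dlog g\in\Phi$ not vanishing at the point. Put
$s_i=f/(f-a_i)$ and $t_i=g/(g-b_i)$, read as $0$ if $a_i$, resp.\ $b_i$, is $\infty$.
These functions lie in the local ring, and the hexagon given by the points $i,j$ has
form $(s_i-s_j)(t_i-t_j)\varphi$. The values $(\bar s_i,\bar t_i)$ lie neither on one
horizontal nor on one vertical line, since each coordinate takes the values $0$ and
$1$. So two of them differ in both coordinates.
\end{proof}

\begin{Lemma}\label{terms}
For any hexagon, the ratios $\varphi/\omega$ with $\varphi\in\Phi$ generate the same
subring of $K(S)$ as the ratios $\tau/h$.
\end{Lemma}

\begin{proof}
Put $\theta_f=f\,\partial/\partial f$ and $\theta_g=g\,\partial/\partial g$. A
coordinate $u$ of any pencil is a unit on $S\setminus B$, hence a monomial times a
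product of powers of the $h$. So $\theta_fu/u$ and $\theta_gu/u$ lie in $\bZ[\tau/h]$,
and therefore so does every $\varphi/\omega$.

Conversely let $O=\bZ[\varphi/\omega]$, and work in a quadric where $h$ is a ruling or
a $(1,1)$-curve. For a ruling, $f/(f-a_i)$ and $g/(g-b_i)$ lie in $O$, which suffices.
Now let $h=c_0+c_1f+c_2g+c_3fg$ pass through the points $i,j,l$. Then
$u=h/((f-a_i)(g-b_j))$, with infinite factors omitted, is a coordinate of the pencil
of $(1,1)$-curves through $i,j$. This pencil is transverse to $f$ and $g$. So
$\theta_fu/u,\,\theta_gu/u\in O$, and hence $\theta_fh/h,\,\theta_gh/h\in O$. One of
the three points, say $(a,b)$, lies in the torus. Expanding $h(a,b)=0$ about $(f,g)$
gives
$$\frac{c_3fg}{h}=\frac{g}{g-b}\cdot\frac{\theta_fh}{h}
+\frac{f}{f-a}\cdot\frac{\theta_gh}{h}-\frac{f}{f-a}\cdot\frac{g}{g-b}\ \in\ O.$$
The other terms of $h$ are integer combinations of $c_3fg$, $\theta_fh$, $\theta_gh$
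and $h$.
\end{proof}

\begin{Review}\label{A}\textsc{The graded rings.}
Let $R$ be a local ring of $\oY$. By Lemma~\ref{terms}, the open set $\omega\ne0$ of
$\cS_0\times_{\oY}\Spec R$ is $\Spec R[\tau/h]$. Choose one term $\tau_h$ of each $h$,
and put
$$A=R[\tau/\tau_h]\subset K[M].$$
This ring is graded by $M$. The locus in $\Spec R[\tau/h]$ where all $\tau_h/h$ are
invertible equals the locus in $\Spec A$ where all $h/\tau_h$ are invertible. We call
it a \emph{chart}. Since $\sum\tau/h=1$ for each $h$, Lemma~\ref{hexcover} shows that
the charts cover $\cS_0\times_{\oY}\Spec R$. Thus over $R$ the variety $\cS$ is
covered by open subsets of the schemes $\Spec\tA$, where $\tA\subset K[M]$ is the
normalization of $A$, again a graded ring.
\end{Review}

\section{Vertical Divisors of $\cS$}\label{vertical}

\begin{Review}
Let $Z$ be a prime divisor of one of the schemes $\Spec\tA$ which is \emph{vertical},
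that is, does not dominate $\oY$. Its ideal is minimal over an element of $R$, so this
ideal and its symbolic powers are homogeneous. Hence $w=\ord_Z$ is \emph{monomial}:
$$w\bigl(\textstyle\sum c_mx^m\bigr)=\min w(c_mx^m).$$
In particular $w(h/\tau_h)=0$, so $Z$ defines a prime divisor of $\cS$. In this
section $R$ is the local ring of $\oY$ at the generic point of the image of $Z$, and
$\kappa$ is its residue field.

For any hexagon in which $w$ is monomial, let $\ini h$ be the sum of the terms of $h$
of least value. If we take $\tau_h$ among these terms, the centre of $w$ on $\cS_0$
lies in the corresponding chart.
\end{Review}

\begin{Lemma}\label{rank}
In any such hexagon, no linear form $\lambda\ne0$ on $M$ is constant on the exponents
of each $\ini h$.
\end{Lemma}

\begin{proof}
Otherwise define monomial valuations by $w_\eps(cx^m)=w(cx^m)+\eps\lambda(m)$. For
small $\eps$ they are nonnegative on the generators $\tau/\tau_h$ of $A$, and positive
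on the same generators as $w$. If $\lambda(m)=0$, then $w_\eps=w$ on $A_m$. If
$\lambda(m)\ne0$, then each product of generators of degree $m$ has a factor of
positive value, so $w$ and $w_\eps$ are both positive on $A_m$. Thus all $w_\eps$ are
centred at the same prime divisor of $\Spec A$. They are pairwise non-proportional,
because they agree and are nontrivial on $K$. But up to scaling only finitely many
valuations are centred at a given prime divisor.
\end{proof}

\begin{Proposition}\label{dichotomy}
There is a hexagon in which $w$ is monomial and one of the following holds.
\begin{enumerate}
\item[(a)] After scaling $f$ and $g$ by elements of $K^*$, we have $w(f)=w(g)=0$, and
$f=1$ and $g=1$ are singular fibres.
\item[(b)] One $\ini h$ has three terms, whose exponents form an affine basis of $M$,
and every other $\ini h$ is a single term.
\end{enumerate}
\end{Proposition}

\begin{proof}
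Extend $w|_K$ to $\bar K$, with valuation ring $\mathfrak o$, and extend $w$
monomially to $\bar K(S)$. Call a hexagon \emph{adapted} if this extension is monomial
in it. In an adapted hexagon we scale $f,g$ over $\bar K$ to have value $0$. This gives
models over $\mathfrak o$ of $\Sigma$ and of its quadrics and planes, and bars will
denote reductions. The valuation $w$ is the Gauss valuation of each model, so it is
invariant under $\PGL_3(\mathfrak o)$ on a plane and under $\PGL_2(\mathfrak o)^2$ on
a quadric. We therefore obtain another adapted hexagon from
\begin{itemize}
\item any three blown-up points of a plane whose reductions are not collinear (the new
pencils consist of the lines through these points), or
\item any two blown-up points of a quadric whose reductions differ in both coordinates.
\end{itemize}

Call a pencil of an adapted hexagon \emph{stable} if its singular fibres have at least
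three distinct reductions in $\bP^1$. This depends only on the pencil, because $w$
determines the model of $\bP^1$. Choose an adapted hexagon with the largest possible
number $\nu$ of stable pencils. If $\nu\ge2$ we are in case (a), so assume $\nu\le1$.
Call an inner line \emph{harmless} if its reduction meets the torus in a union of
fibres of the stable pencil. For $\nu=0$ this means that it misses the torus.

\smallskip
\emph{Step 1. In any adapted hexagon with $\nu$ stable pencils, the lines of
\ref{hexagons}(1) are harmless.}
Let $\ell$ be such a line, in a plane with vertices $q_1,q_2,q_3$, and let $P\in\ell$
be a blown-up point other than the vertices. We may assume $\bar\ell$ is not a side of
the triangle.

Suppose $\bar\ell$ contains no vertex. Then $\bar P$ lies on at most one side, so we
may assume it is on neither side through $\bar q_3$. The hexagon given by $P,q_1,q_3$
is adapted. The lines $q_3q_1$, $q_3q_2$, $q_3P$ have distinct reductions, and so do
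$Pq_1$, $Pq_3$, $\ell$. This hexagon has two stable pencils, a contradiction.

So $\bar\ell$ contains a vertex, say $\bar q_1$, and we must show that the pencil at
$q_1$ is stable. If $\bar P\ne\bar q_1$, this holds because $q_1P$ reduces to
$\bar\ell$. If $\bar P=\bar q_1$, the hexagon given by $P,q_2,q_3$ is adapted, and
$Pq_2$, $Pq_3$, $\ell$ show that the pencil at $P$ is stable. By maximality of $\nu$,
so is the pencil at $q_1$.

\smallskip
\emph{Step 2. Let $Q$ be a line of \ref{hexagons}(2), in the quadric with coordinates
$f,g$. Then $Q$ is harmless, unless $\bar P_1=\bar P_2=\bar P_3$ and this point is
$(0,\infty)$ or $(\infty,0)$.}
Outside this exceptional case, some $\bar P_r$ differs in both coordinates from the
reduction of another blown-up point $q$. Indeed, if not, comparison with $(0,0)$ and
$(\infty,\infty)$ puts each $\bar P_r$ at $(0,\infty)$ or $(\infty,0)$, and comparison
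with one another makes them equal.

Consider the hexagon given by $P_r$ and $q$. It retains the pencils $f$ and $g$. If
$f/g$ is the stable pencil, we choose $P_r$ and $q$ as follows. Some $P_r=(a,b)$ has
$w(a/b)=0$. As $f$ and $g$ are not stable, we may assume by symmetry that
$\bar P_r=(0,0)$, and we take $q=(\infty,\infty)$. The new third pencil $(f-a)/(g-b)$
has the same reduction as $f/g$. It is stable, since its value at the blown-up point
$(0,0)$ is $a/b$.

In all cases the new hexagon has $\nu$ stable pencils, with the same reductions as
before. Since $Q$ contains $P_r$, it is a line in one of the new planes, so Step 1
applies to it. Finally, the new torus is the complement of the rulings through
$\bar P_r$ and $\bar q$. Each of these is either a fibre of the stable pencil or
disjoint from the old torus. So $Q$ is harmless in the old hexagon.

\smallskip
By Lemma~\ref{rank} the inner lines cannot all be harmless. So $n=6$ and the
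exceptional case occurs for some $Q$. Then the $P_r$ all reduce to one torus fixed
point of $\Sigma$, and $\nu=0$. That point lies on a contracted curve for each of the
other two quadrics, so they are not exceptional. Thus $\ini h$ is a single term for
every inner line but $Q$. As $\bar Q$ passes through a corner of its quadric, its
equation involves at most three of the monomials $1,f,g,fg$. By Lemma~\ref{rank} it
involves exactly three, and we are in case (b).
\end{proof}

The hypothesis of Theorem~\ref{extension} on cross-ratios is used only in the next
proof.

\begin{Corollary}\label{multone}
The image of $Z$ in $\oY$ has codimension one, and $w(K^*)=\bZ$.
\end{Corollary}

\begin{proof}
Take the hexagon of Proposition~\ref{dichotomy}. In case (b), scale $f$ and $g$ by
elements of $K^*$ so that the three coefficients of the trinomial are equal. In both
cases $w(f)=w(g)=0$, so $w(K^*)=w(K(S)^*)=\bZ$.

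Scale each $h$ to have value $0$. Call a polynomial over the residue field of $w|_K$
\emph{rational} if it is a scalar multiple of a polynomial over $\kappa$. We claim
that every reduction $\bar h$ is rational. In case (b) this is clear.

In case (a), let $L$ be one of the lines $g=0,1,\infty$. Other lines meet $L$ at
$f=0,1,\infty$. Each zero of $h|_L$ is also a point where another line meets $L$,
either $h=0$ or an exceptional curve. Its $f$-coordinate is thus $0$, $1$, $\infty$ or
a cross-ratio, and so lies in $\bP^1(R)$. Hence the restrictions of $\bar h$ to
$g=0,1,\infty$ are rational (possibly zero), and likewise for $f=0,1,\infty$.

By symmetry, assume $h$ has bidegree $(d,1)$ with $d\le2$, and write
$\bar h=h_0(f)+g\,h_1(f)$. We know that $h_0$, $h_1$ and $h_0+h_1$ are rational. If
$h_0,h_1$ are linearly independent, it follows that $\bar h$ is rational. Otherwise
$\bar h$ is the product of a form in $f$ and a form in $g$. Each factor has degree at
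most $2$, so is nonzero at one of $0,1,\infty$, and restricting there shows that the
other factor is rational. This proves the claim.

The residue field of the centre of $w$ on $\cS_0$ is generated over $\kappa$ by the
reductions of the $\tau/h$. By the claim it lies in $\kappa(\bar f,\bar g)$. This
centre has dimension $\dim\oY+1$, so $\kappa$ has transcendence degree at least
$\dim\oY-1$ over $k$.
\end{proof}

\section{The Family of Stable Pairs}\label{family}

\begin{proof}[Proof of Theorem~\ref{extension}]
Take a closed point of $\cS$. Let $R$ be the local ring of its image in $\oY$, and
choose $A$ as in \ref{A} so that the point lies on $\Spec\tA$. Let $C\subset M_\bQ$ be
the cone spanned by the degrees of the generators of $A$. Then
$\tA\otimes K=K[C\cap M]$, and $\tA$ consists of the elements of this ring with no
pole on any vertical divisor.

The ring $R$ is factorial. By Corollary~\ref{multone}, each vertical divisor $Z$ lies
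over a prime element $t\in R$, and $\ord_Z$ restricts to $\ord_t$ on $K$. Every prime
$t$ occurs, since the closed fibre of $\Spec\tA$ is nonempty. Put
$\psi_t(m)=\max_Z(-\ord_Zx^m)$, where $Z$ runs over the divisors above $t$. This is an
integer valued, convex, piecewise linear function, and it is zero for all but finitely
many $t$ (taken up to units). We obtain
\begin{equation}\label{free}
\tA=\bigoplus_{m\in C\cap M}R\,\xi_m,\qquad \xi_m=x^m\prod_t t^{\psi_t(m)}.
\end{equation}
In particular $p$ is flat. Its fibres are connected because $\oY$ is normal.

Subdivide $C$ into the domains of linearity of $\sum\psi_t$. Modulo the maximal ideal
of $R$, the product $\xi_m\xi_{m'}$ equals $\xi_{m+m'}$ if $m,m'$ lie in a common
cone, and $0$ otherwise. So the closed fibre of $\Spec\tA$ is the stable toric surface
of this subdivision.

In the generic fibre, the chart meets the torus exactly in $S\setminus B$. So the
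$\cB_i$ meeting the chart correspond to one-dimensional faces $F$ of $C$, and are open
in $\Spec\bigoplus_{m\in F\cap M}R\,\xi_m$. They are flat, and $\cB$ cuts out the toric
boundary of the fibre. If $F$ is a line, this ring is $R[u,v]/(uv-r)$ with $r\in R$,
and there is no other such face. If $F$ is a ray, the ring is $R[u]$, and the divisor
of the other face cuts out $u=0$. Hence $\cB_i$ is a family of nodal curves, of genus
$0$ by flatness. The $\cB_i\cap\cB_j$ are disjoint, lie in its smooth locus, and are
proper and \'etale over $\oY$. Looking at the generic fibre, each is a section or
empty.

It remains to prove stability. A stable toric surface as above is $S_2$ and nodal in
codimension one, as its functions are the tuples of functions on the components that
agree on the double curves. Inverting $\xi_m$, for $m$ interior to a maximal cone,
turns \eqref{free} into a Laurent polynomial ring over $R$ in $K$-multiples of $f$ and
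$g$. So $\omega$ restricts to the invariant form on each component of the fibre. These
forms have simple poles on all toric divisors and opposite residues along the double
curves. Thus they generate the log canonical sheaf of the fibre
(cf.~\cite[\S4]{HKT06}). Since toric pairs are log canonical, the fibre is semi log
canonical. The forms of the hexagons also trivialize $\cO_\cS(1)$ on the charts, with
the same transition functions. So the log canonical sheaf of each fibre is the
restriction of $\cO_\cS(1)$, which is ample. By Lemma~\ref{interior} the family
extends the universal one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n=4$, $Y=Y_\times$ is a point and there is nothing to prove. For $n=5,6$ apply
Theorem~\ref{extension} to the variety $\oY^n_{\sts}$ of Theorem~\ref{base}. Only the
last assertion remains, so let $\ch k=0$.

Since $\ocM$ is a separated Deligne--Mumford stack, the image of $\oY^n_{\sts}$ is
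closed. Let $\cZ\subset\ocM$ be this image, with its reduced structure. In
characteristic $0$ its coarse space $Z$ is a closed subspace of $\oM$. Every geometric
fibre of the universal pair over $\cZ$ is a fibre of $p$. So for incident lines $i,j$,
the intersection of the corresponding boundary components is proper over $\cZ$, and
each of its geometric fibres is one reduced point. Its map to $\cZ$ is then a
surjective closed embedding, hence an isomorphism because $\cZ$ is reduced.

Each boundary component over $\cZ$ is therefore a flat family of nodal curves of genus
$0$, with disjoint sections through the smooth locus. Keeping four sections and
stabilizing \cite{Kn}, we extend each cross-ratio to a morphism
$\cZ\to\oM_{0,4}=\bP^1$, which factors through $Z$. The composition
$\oY^n_{\sts}\to Z\to\prod\bP^1$ is the closed embedding of Theorem~\ref{base}. Hence
$\oY^n_{\sts}\to Z\subset\oM$ is a closed embedding.
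\end{proof}

\end{document}
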